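\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{oss}[lemma]{Remark}

\title[A short proof of the planar epiperimetric inequality]{A short proof of the epiperimetric inequality for Bernoulli problems in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short direct proof of the $2$-dimensional epiperimetric inequalities of Spolaor and Velichkov for the one-phase, double-phase and vectorial Bernoulli problems. All three follow from one estimate, which compares the harmonic extension of the trace with a single angular reparametrization of its one-homogeneous extension. The constants are explicit, and no non-degeneracy of the trace is required.
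\end{abstract}

\maketitle

\section{Introduction}

This paper contains a new proof of the epiperimetric inequalities of Spolaor and Velichkov \cite{SV}, from which they obtained the $C^{1,\alpha}$ regularity of the free boundary for three planar problems: the one-phase problem of Alt and Caffarelli \cite{AC}, the double-phase problem of Alt, Caffarelli and Friedman \cite{ACF}, and the vectorial problem. Inequalities of this type go back to Reifenberg \cite{Re} for minimal surfaces (see also White \cite{Wh}), and were brought to free boundary problems by Weiss \cite{W2}.

The proof in \cite{SV} sorts the arcs on which the trace does not vanish by their length, and splits the trace on a large arc into its first and higher modes. Each piece receives its own competitor, and the pieces are cut off and reassembled so that they do not interact. A reworked proof of the one-phase case, with a constant independent of the trace, is given in \cite[Chapter 12]{Ve}; it also builds separate competitors for the principal and the higher modes. The planar inequalities were applied to almost-minimizers in \cite{STV}. In higher dimension, logarithmic versions hold near cones with an isolated singularity \cite{ESV,CV}.

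Our ingredients all appear in some form in \cite{SV}: harmonic extensions in a cone and in the disc, a variation of the angle, and a radial cut-off. The new point is that the angular variation can be applied to the whole trace, on all arcs at once, because all of its errors are bounded by the energy gained by the harmonic extension. As a result, competitors are never added or glued together.

\subsection{Statements of the main theorems}

We consider the functional $\int|\nabla u|^2+\Lambda(u)$ in three cases:
\begin{itemize}
\item[(OP)] $u$ is scalar and $\Lambda(u)=\chi_{\{u>0\}}$;
\item[(DP)] $u$ is scalar and $\Lambda(u)=\lambda_1\chi_{\{u>0\}}+\lambda_2\chi_{\{u<0\}}$, where $\lambda_1,\lambda_2\ge0$;
\item[(V)] $u$ takes values in $\R^n$, $n\ge1$, and $\Lambda(u)=\chi_{\{u\ne0\}}$.
\end{itemize}
The corresponding Weiss energy on the unit disc $B_1\subset\R^2$ is
\[
W(u):=\int_{B_1}\big(|\nabla u|^2+\Lambda(u)\big)\,dx-\int_{\de B_1}|u|^2\,d\theta .
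\]
Given a trace $c\in H^1(\de B_1)$, we write $z(r,\theta)=r\,c(\theta)$ for its one-homogeneous extension. We say that $c$ satisfies the \emph{epiperimetric inequality at level $\Theta$ with constant $\eps$} if there is $h\in H^1(B_1)$ with $h=c$ on $\de B_1$ and
\begin{equation}\label{e:epi}
W(h)-\Theta\le(1-\eps)\big(W(z)-\Theta\big).
\end{equation}

\begin{theo}[One-phase problem]\label{t:op}
In case {\rm(OP)}, every non-negative $c\in H^1(\de B_1)$ satisfies \eqref{e:epi} with $\Theta=\frac\pi2$, $\eps=10^{-7}$ and $h\ge0$.
\end{theo}

\begin{theo}[Double-phase problem]\label{t:dp}
In case {\rm(DP)}, every $c\in H^1(\de B_1)$ satisfies \eqref{e:epi} with $\Theta=(\lambda_1+\lambda_2)\frac\pi2$ and $\eps=10^{-7}$.
\end{theo}

\begin{theo}[Vectorial problem]\label{t:v}
In case {\rm(V)}, let $c\in H^1(\de B_1;\R^n)$.
\begin{itemize}
\item[(i)] If $|\{c\ne0\}|\le2\pi-\delta_0$ for some $\delta_0>0$, then \eqref{e:epi} holds with $\Theta=\frac\pi2$ and $\eps=\min\{1,\delta_0/2\}^2/5000$.
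\item[(ii)] Without any assumption on $c$, \eqref{e:epi} holds with $\Theta=\pi$ and $\eps=1/5000$.
\end{itemize}
\end{theo}

These statements contain Theorems 1--3 of \cite{SV}. In the scalar cases, the constant there depends on a lower bound for $\int c$, or for $\int c^+$ and $\int c^-$. Here it is absolute, and in particular independent of $\lambda_1$ and $\lambda_2$. The order $\delta_0^2$ in Theorem \ref{t:v}\,(i) is optimal (Remark \ref{r:sharp}).

For completeness we also recall how the regularity theorem of \cite{SV} follows.

\begin{theo}[Regularity of the free boundary]\label{t:reg}
Let $u$ be a minimizer of $\int|\nabla u|^2+\Lambda(u)$ in an open set $\Omega\subset\R^2$, with $u\ge0$ in case {\rm(OP)} and $\lambda_1,\lambda_2>0$ in case {\rm(DP)}. Then the blow-up limit is unique at every free boundary point. Moreover, for an absolute $\alpha>0$, the following sets are locally $C^{1,\alpha}$ graphs in $\Omega$: the set $\de\{u>0\}$ in case {\rm(OP)}; both $\de\{u>0\}$ and $\de\{u<0\}$ in case {\rm(DP)}; the reduced boundary of $\{u\ne0\}$ in case {\rm(V)}.
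\end{theo}

\subsection{Sketch of the proof}
Round the length of each arc of $\{c\neq0\}$ to a multiple of $\pi$. Then bend the rays of $z$ so that the opening of each sector changes linearly in $r$, from its true value at $r=1$ to its rounded value at $r=0$. This gains a third of the excess of $W(z)$ over the rounded area term, up to an error which is a diagonal quadratic form in the Fourier coefficients of $c$ on the arcs. The coefficient of a mode of frequency $\omega$ in this form is at most $C(\omega-1)^2$, and $\frac12(\omega-1)^2$ is what the harmonic extension gains on that mode. Hence one of the two competitors gains a fixed fraction of the excess.

This proves Theorem \ref{t:v}. It also proves Theorems \ref{t:op} and \ref{t:dp}, unless one phase covers almost the whole circle. In that case it is enough to fill the disc harmonically if $c$ is large, or to open a hole at the origin if $c$ is small.

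\subsection{Organization of the paper}
In Section \ref{s:pre} we compute the energies of the two main competitors. In Section \ref{s:epi} we prove Theorems \ref{t:op}--\ref{t:v}. These two sections use nothing beyond Fourier series and elementary facts on Sobolev and harmonic functions. Section \ref{s:reg} contains the standard deduction of Theorem \ref{t:reg}.

\section{Preliminary results and computations}\label{s:pre}

Fix a trace $c$ in any of the three cases. It is continuous, so $S:=\{c\ne0\}$ is open in $\de B_1$. On each connected component $I$ of $S$, the function $\Lambda(c)$ equals a constant $\lambda_I$. Almost everywhere outside $S$, the functions $c$, $c'$ and $\Lambda(c)$ vanish. In polar coordinates,
\begin{equation}\label{e:Wz}
2W(z)=\int_{\de B_1}\big(|c'|^2-|c|^2+\Lambda(c)\big)\,d\theta .
\end{equation}
We define the \emph{gain}
\[
G:=W(z)-\min\big\{W(h)\ :\ h\in H^1(B_1),\ h=c\text{ on }\de B_1\big\}\ge0,
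\]
where the minimum exists by the direct method. Then \eqref{e:epi} is equivalent to
\begin{equation}\label{e:goal}
W(z)-\Theta\le G/\eps .
\end{equation}
All our lower bounds for $G$ come from four explicit competitors, so the best of these four can be taken as $h$ in \eqref{e:epi}.

\subsection{Harmonic extension}
Let $I$ be either an open arc at whose endpoints $c$ vanishes, or the whole circle. In the first case let $\{\phi_j\}$ be the orthonormal sine basis of $I$, with frequencies $\omega_j=j\pi/|I|$, $j\ge1$. In the second case let it be the Fourier basis, with frequencies $0,1,1,2,2,\dots$ Writing $c=\sum_jc_j\phi_j$ on $I$, we have
\begin{equation}\label{e:parseval}
\int_I|c|^2=\sum_j|c_j|^2,\qquad \int_I|c'|^2=\sum_j\omega_j^2|c_j|^2 .
\end{equation}
We set
\[
D_I:=\sum_j(\omega_j-1)^2|c_j|^2,\qquad D:=\sum_{I\text{ component of }S}D_I .
\]

\begin{lemma}\label{l:harm}
On the cone over $I$, the Dirichlet energy of $z$ exceeds that of the harmonic extension $\sum_jc_jr^{\omega_j}\phi_j$ by exactly $\frac12D_I$. Moreover, $D\le2G$.
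\end{lemma}

\begin{proof}
The two energies are $\sum_j\frac12(1+\omega_j^2)|c_j|^2$ and $\sum_j\omega_j|c_j|^2$, which gives the first claim. Let $\tilde h$ be equal to this extension over each component of $S$, and to zero elsewhere. Then $\tilde h\in H^1(B_1)$ has trace $c$. It vanishes outside the cone over $S$, and in the scalar cases it has the sign of $z$ by the maximum principle. So $\Lambda(\tilde h)\le\Lambda(z)$ a.e., and $G\ge W(z)-W(\tilde h)\ge\frac12D$.
\end{proof}

\subsection{Bending the cone}

\begin{lemma}\label{l:bend}
Suppose that $c(0)=c(2\pi)=0$. Let $\Phi:[0,2\pi]\to[0,2\pi]$ be Lipschitz and non-decreasing with $\Phi(0)=0$, and let $\xi(\theta):=\Phi(\theta)-\theta$. Then
\begin{equation}\label{e:bend}
6G\ge\int_0^{2\pi}\xi'\big(|c'|^2+|c|^2-\Lambda(c)\big)\,d\theta-2\int_0^{2\pi}\big(\xi^2+\xi'^2\big)|c'|^2\,d\theta .
\end{equation}
\end{lemma}

\begin{proof}
Define $h$ in polar coordinates $(r,\varphi)$ by
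\[
h(r,\varphi):=r\,c(\theta)\quad\text{for}\quad\varphi=r\theta+(1-r)\Phi(\theta)=\theta+(1-r)\xi(\theta),\quad\theta\in[0,2\pi],
\]
and by $h:=0$ at the remaining points. The Jacobian $J:=\de_\theta\varphi=1+(1-r)\xi'$ satisfies $J\ge r$, so the change of variables is bi-Lipschitz on $\{r\ge\rho\}$ for every $\rho>0$. Since $c(0)=c(2\pi)=0$, the function $h$ is of class $H^1$ away from the origin, and its trace is $c$. It is bounded, and the computation below shows that its energy is finite. Hence $h\in H^1(B_1)$.

By the chain rule, $\de_\varphi h=rc'/J$ and $\de_rh=c+r\xi c'/J$. Therefore
\[
\int_{B_1}|\nabla h|^2+\Lambda(h)=\int_0^1\!\!\int_0^{2\pi}\Big[J\big(|c|^2+\Lambda(c)\big)+r\xi\,(|c|^2)'+\frac{1+r^2\xi^2}{J}|c'|^2\Big]\,d\theta\;r\,dr .
\]
We subtract the same formula for $\xi=0$, use the identity $\frac1J=1-(1-r)\xi'+\frac{(1-r)^2\xi'^2}{J}$, and integrate the middle term by parts in $\theta$. This gives
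\begin{align*}
W(h)-W(z)={}&\int_0^1\!\!\int_0^{2\pi}\xi'\Big[r(1-r)\big(|c|^2+\Lambda(c)-|c'|^2\big)-r^2|c|^2\Big]\,d\theta\,dr\\
&+\int_0^1\!\!\int_0^{2\pi}\frac rJ\,\big(r^2\xi^2+(1-r)^2\xi'^2\big)|c'|^2\,d\theta\,dr .
\end{align*}
Since $r/J\le1$, $\int_0^1r(1-r)\,dr=\frac16$ and $\int_0^1r^2\,dr=\int_0^1(1-r)^2\,dr=\frac13$, we obtain \eqref{e:bend}.
\end{proof}

\section{The epiperimetric inequality}\label{s:epi}

\subsection{Rounding the lengths of the arcs}
Fix $\delta\in(0,1]$. For each component $I$ of $S$, let $k_I\ge0$ be the integer such that
\begin{equation}\label{e:k}
k_I\pi-\delta<|I|\le(k_I+1)\pi-\delta,
\qquad\text{and set}\qquad
\Theta_\delta:=\frac\pi2\sum_Ik_I\lambda_I .
\end{equation}
If $k_I\ge1$, then $|I|>\pi-1>\frac{2\pi}3$, and this can happen for at most two components. So every family $\mathcal F$ of components satisfies
\begin{equation}\label{e:count}
\pi\sum_{I\in\mathcal F}k_I<\sum_{I\in\mathcal F}|I|+2\delta .
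\end{equation}
In particular, $\sum_Ik_I\le2$.

\begin{prop}\label{p:main}
For every trace $c$ and every $\delta\in(0,1]$ we have
\[
W(z)-\Theta_\delta\le5000\,\delta^{-2}\,G .
\]
\end{prop}

\begin{proof}
The case $c\equiv0$ is trivial. If $c$ has no zeros, then $k_S=2$ and the frequencies are integers, so $\omega_j^2-1\le3(\omega_j-1)^2$. By \eqref{e:Wz}, \eqref{e:parseval} and Lemma \ref{l:harm}, we get $2(W(z)-\Theta_\delta)\le3D\le6G$. From now on the components of $S$ are arcs. We rotate so that a longest one is $I_1=(0,|I_1|)$.

\smallskip
\emph{Step 1: choice of $\Phi$.} Let $\Phi(0)=0$, let $\Phi'=k_I\pi/|I|$ on each $I$, and let $\Phi'=0$ outside $S$. Since $\Phi(2\pi)=\pi\sum_Ik_I\le2\pi$, Lemma \ref{l:bend} applies. On $I$, the derivative $\xi'$ is the constant
\[
q_I:=\frac{k_I\pi}{|I|}-1\in\Big[-1,\frac12\Big],
\]
where the upper bound holds because $q_I<\delta/|I|<1/(\pi-1)$ when $k_I\ge1$. We claim that
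\begin{equation}\label{e:xi}
|\xi|\le2\pi|q_I|\quad\text{on every }I .
\end{equation}
If $k_I=0$, this is true because $q_I=-1$. On $I_1$ it is true because $\xi(\theta)=q_{I_1}\theta$. The only other possibility is a second arc $I=(a,a+|I|)$ with $k_I=k_{I_1}=1$. In this case $\Phi(a)=\pi$ and $|I|\le|I_1|\le a\le2\pi-|I|$. So $|I|\le\pi$ and $|\xi(a)|=|\pi-a|\le\pi-|I|=q_I|I|$. It follows that $|\xi|\le2q_I|I|\le2\pi q_I$ on $I$.

\smallskip
\emph{Step 2: the area term cancels.} Since $\int_I\xi'=k_I\pi-|I|$, formula \eqref{e:Wz} can be written as
\[
2\big(W(z)-\Theta_\delta\big)=\int_S\big(|c'|^2-|c|^2-\xi'\Lambda(c)\big)\,d\theta .
\]
We subtract \eqref{e:bend}, and use \eqref{e:xi}, the bound $2(4\pi^2+1)<81$ and \eqref{e:parseval}. The terms with $\Lambda$ cancel, and we are left with
\begin{equation}\label{e:modes}
2\big(W(z)-\Theta_\delta\big)-6G\le\sum_I\sum_{j\ge1}P_I(\omega_j)\,|c_j|^2,
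\end{equation}
where $\omega_j$ and $c_j$ refer to the arc $I$, and
\[
P_I(\omega):=\omega^2-1-q_I(\omega^2+1)+81\,q_I^2\,\omega^2 .
\]

\emph{Step 3: estimate of each mode.} Let $\omega=\omega_j=j\pi/|I|$. If $j=k_I$, then $q_I=\omega-1$ and $\omega\le\frac32$, so
\[
P_I(\omega)=(81\omega^2-\omega)(\omega-1)^2\le183\,(\omega-1)^2 .
\]
If $j\ne k_I$, then \eqref{e:k} gives $\big|j\pi-|I|\big|\ge\delta$, so $|\omega-1|\ge\delta/(2\pi)$. Hence $\omega\le(2\pi+1)\delta^{-1}|\omega-1|$, and since $|q_I|\le1$,
\[
P_I(\omega)\le83\,\omega^2\le4500\,\delta^{-2}(\omega-1)^2 .
\]
Thus the right-hand side of \eqref{e:modes} is at most $4500\,\delta^{-2}D$. By Lemma \ref{l:harm}, this is at most $9000\,\delta^{-2}G$, and the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{t:v}}
Here $\lambda_I=1$ for every $I$. For (ii), take $\delta=1$; then $\Theta_\delta\le\pi$ because $\sum_Ik_I\le2$. For (i), take $\delta=\min\{1,\delta_0/2\}$; then \eqref{e:count} gives $\sum_Ik_I\le1$, so $\Theta_\delta\le\frac\pi2$. In both cases Proposition \ref{p:main} gives \eqref{e:goal}.\qed

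\subsection{Proof of Theorems \ref{t:op} and \ref{t:dp}}
Theorem \ref{t:op} is the case $\lambda_1=1$, $\lambda_2=0$ of Theorem \ref{t:dp}, after replacing $h$ by $h^+$. To prove Theorem \ref{t:dp}, we may assume that $\lambda_1\ge\lambda_2$, by changing the sign of $c$. We take $\delta=\frac1{40}$, so that
\begin{equation}\label{e:dp}
W(z)-\Theta_\delta\le8\cdot10^6\,G .
\end{equation}
If $|\{c>0\}|\le2\pi-2\delta$, then by \eqref{e:count} the positive arcs contribute at most $1$ to the sum $\sum_Ik_I\le2$. Hence $\Theta_\delta\le(\lambda_1+\lambda_2)\frac\pi2=\Theta$, and we are done.

Suppose now that $|\{c>0\}|>2\pi-2\delta$, so that $\int_{B_1}\Lambda(z)\ge\lambda_1(\pi-\delta)$. Since $\Theta_\delta\le\lambda_1\pi\le\Theta+\lambda_1\frac\pi2$, by \eqref{e:dp} it is enough to show that $\lambda_1\le64\,G$. We write $\|\cdot\|$ for the norm of $L^2(\de B_1)$ and use two more competitors.

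\smallskip
\emph{Filling the disc.} After a rotation, $c=A\cos\theta+g$, where $A\ge0$ and $g$ is orthogonal to $\cos\theta$ and $\sin\theta$. The set where $\cos\theta\le-\frac12$ and $c>0$ has measure at least $\frac{2\pi}3-2\delta>\frac\pi2$, and $g>A/2$ on it. Hence $\pi A^2\le8\|g\|^2$, that is, $\|c\|^2\le9\|g\|^2$. The harmonic extension of $c$ to $B_1$ has area term at most $\lambda_1\pi$. By Lemma \ref{l:harm} with $I=\de B_1$, it lowers the Dirichlet energy by at least $\frac12\|g\|^2$. Therefore
\begin{equation}\label{e:fill}
G\ge\tfrac1{18}\|c\|^2-\delta\lambda_1 .
\end{equation}

\emph{Opening a hole.} The function $h=(2r-1)^+c(\theta)$ satisfies $\int_{B_1}\Lambda(h)=\frac34\int_{B_1}\Lambda(z)$ and
\[
\int_{B_1}|\nabla h|^2\le\tfrac38\big(4\|c\|^2+\|c'\|^2\big)\le\int_{B_1}|\nabla z|^2+\|c\|^2 .
\]
Since $\pi-\delta>3$, we get
\begin{equation}\label{e:hole}
G\ge\tfrac34\lambda_1-\|c\|^2 .
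\end{equation}
Adding \eqref{e:hole} to $18$ times \eqref{e:fill}, we obtain $19\,G\ge\frac3{10}\lambda_1$. So $\lambda_1\le64\,G$.\qed

\begin{oss}\label{r:sharp}
In case (V) with $n=1$, let $u=\operatorname{sign}(x_1)(|x_1|-t)^+$, where $t=\sin(\delta_0/4)$ and $\delta_0$ is small. Its trace has $|S|=2\pi-\delta_0$. Every $h$ satisfies $|\nabla h|^2+\Lambda(h)\ge2\,\de_1h$ a.e., with equality for $h=u$, so $u$ is a minimizer. A direct computation then gives $G=\frac12t^2|S|$, while $W(z)\to\pi$ as $\delta_0\to0$. Hence the best constant in Theorem \ref{t:v}\,(i) is $O(\delta_0^2)$.
\end{oss}

\section{Regularity of the free boundary}\label{s:reg}

In this section we deduce Theorem \ref{t:reg} by the usual scheme of \cite{W2,FS,SV}. Let $u_{x,r}(y):=u(x+ry)/r$. We set $v:=|u|$ in cases (OP) and (V), and $v:=u^+$ in case (DP), the argument for $u^-$ being the same. Let $\Gamma:=\Omega\cap\de\{v>0\}$. We use the following basic properties of minimizers; see \cite{AC,W1,Ve} for (OP), \cite{ACF} and \cite[Section 2]{DSV} for (DP), and \cite[Section 2]{MTV} for (V).

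\begin{itemize}
\item[(a)] The function $u$ is locally Lipschitz, and harmonic in $\{u\ne0\}$. Locally there is $\kappa>0$ such that $\sup_{B_r(y)}v\ge\kappa r$ for all $y\in\overline{\{v>0\}}$ and all small $r$.
\item[(b)] Let $x\in\Gamma$, and let $G(r)$ be the gain of the trace of $u_{x,r}$. For a.e.\ $r$, Weiss' formula reads
\[
r\frac d{dr}W(u_{x,r})=2G(r)+r^2\|\de_ru_{x,r}\|^2_{L^2(\de B_1)} .
\]
In particular, $\Theta(x):=\lim_{r\to0}W(u_{x,r})$ exists and is upper semicontinuous on $\Gamma$.
\item[(c)] Along subsequences, $u_{x,r}$ converges as $r\to0$, locally uniformly and in $H^1_{loc}$, to a one-homogeneous function $b$. For some unit vector $e$, it has the following form.
\begin{itemize}
\item In case (OP), $b=(e\cdot y)^+$ and $\Theta(x)=\frac\pi2$.
\item In case (DP), if $x\in\de\{u<0\}$, then $b=\mu_1(e\cdot y)^+-\mu_2(e\cdot y)^-$ with $\mu_i^2\ge\lambda_i$, and $\Theta(x)=(\lambda_1+\lambda_2)\frac\pi2$.
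\item In case (V), either $|b|=(e\cdot y)^+$ and $\Theta(x)=\frac\pi2$, or $b$ is linear and $\Theta(x)=\pi$. The first alternative holds on the reduced boundary.
\end{itemize}
\end{itemize}

Fix $x_0\in\Gamma$. In case (DP) we may assume that $x_0\in\de\{u<0\}$, since otherwise $u/\sqrt{\lambda_1}$ is a minimizer for (OP) near $x_0$. Let $\Gamma_0:=\{x\in\Gamma:\Theta(x)=\Theta(x_0)\}$, $\eps:=10^{-7}$ and $\beta:=2\eps/3$. Below, all points are close to $x_0$ and all radii are small.

\subsection{Uniqueness of the blow-up limit}

\begin{lemma}\label{l:decay}
At every $x\in\Gamma_0$ the blow-up limit $b_x$ is unique, and
$\|u_{x,r}-b_x\|_{L^\infty(B_1)}\le Cr^\beta$, with $C$ independent of $x$ and $r$.
\end{lemma}

\begin{proof}
Let $E(r):=W(u_{x,r})-\Theta(x)\ge0$. By continuity in $x$ and monotonicity in $r$, we may assume that $E$ is uniformly small. Let $c$ be the trace of $u_{x,r}$. By minimality, $W(z)-\Theta(x)=E+G$. So Theorems \ref{t:op}--\ref{t:v} give $G\ge\eps E$, except possibly in case (V) when $\Theta(x)=\frac\pi2$ and $|S|>\frac{3\pi}2$. In that case we use \eqref{e:Wz}, the inequality $\omega^2-1\ge2(\omega-1)$, Cauchy--Schwarz and Lemma \ref{l:harm} to get
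\[
\tfrac\pi2+E+G=W(z)\ge\tfrac12|S|-\|c\|\sqrt D\ge\tfrac{3\pi}4-\|c\|\sqrt{2G}.
\]
Since $\|c\|$ is bounded and $E$ is small, this forces $G\ge E$.

Now (b) gives $E(r)\le Cr^{2\eps}$ and, for $r/2\le s\le r$,
\[
\|u_{x,r}-u_{x,s}\|_{L^2(\de B_1)}^2\le\int_s^rt\,\|\de_tu_{x,t}\|_{L^2(\de B_1)}^2\,dt\le E(r).
\]
Summing over dyadic scales, we find that $u_{x,r}$ converges in $L^2(\de B_1)$ at rate $r^\eps$. Interpolation with the Lipschitz bound gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{t:reg}}
Uniqueness is contained in Lemma \ref{l:decay}. For the regularity we may assume, in case (V), that $\Theta(x_0)=\frac\pi2$. Then for $x\in\Gamma_0$ the function $v_{x,r}$ is within $Cr^\beta$ of some $\mu(x)(e_x\cdot y)^+$, where $|e_x|=1$ and $\mu$ is bounded from below. By this and the non-degeneracy in (a), we have in $B_1$
\begin{equation}\label{e:flat}
v_{x,r}>0\ \text{ where }\ e_x\cdot y>Cr^\beta,\qquad v_{x,r}=0\ \text{ where }\ e_x\cdot y<-Cr^\beta .
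\end{equation}
Also $|v_{x,r}-v_{x',r}|\le C|x-x'|/r$. Taking $r=|x-x'|^{1/2}$ shows that $\mu$ and $e$ are of class $C^{0,\beta/2}$ on $\Gamma_0$.

\smallskip
\emph{Cases} (OP) \emph{and} (V). By (c) and upper semicontinuity, $\Gamma_0=\Gamma$ near $x_0$. Take $e_{x_0}$ vertical. By \eqref{e:flat}, every nearby vertical line meets $\Gamma$ close to $x_0$, and $|e_x\cdot(x'-x)|\le C|x'-x|^{1+\beta}$ for $x,x'\in\Gamma$. So $\Gamma$ is the graph of a differentiable function with normal $e_x$, and is therefore of class $C^{1,\beta/2}$. The set $\{v>0\}$ lies on one side of it, so $\Gamma$ coincides with the reduced boundary near $x_0$.

\smallskip
\emph{Case} (DP). Set $\mu:=\sqrt{\lambda_1}$ on $\Gamma\setminus\Gamma_0$. By case (OP) and Lemma \ref{l:decay}, we have $v(x+y)=\mu(x)(e_x\cdot y)^++o(|y|)$ at every $x\in\Gamma$. So $|\nabla v|=\mu$ on $\Gamma$ in the viscosity sense.

We check that $\mu\in C^{0,\beta/2}(\Gamma)$. Let $x\in\Gamma\setminus\Gamma_0$, let $x'$ be a nearest point of $\Gamma_0$, and let $d:=|x-x'|$. Since $\mu(x')\ge\sqrt{\lambda_1}$, it suffices to show that $\mu(x')\le\sqrt{\lambda_1}+Cd^\beta$. Use coordinates $y=(s,t)$ with $t=e_{x'}\cdot y$. By Lemma \ref{l:decay} and \eqref{e:flat} at $x'$, the function $w:=v_{x,d}/\mu(x')$ satisfies $w\ge(t-\eta)^+$ in $\overline B_1$, where $\eta:=Cd^\beta<\frac18$. The harmonic polynomial $Q:=t+2\eta(t^2-s^2-2t)$ satisfies $Q<w$ on $\de B_1$ and $Q(0)=w(0)$. By the strong maximum principle, $Q-w$ attains its maximum at a point of $B_1\cap\de\{w>0\}$. This is a one-phase point, so there $1-8\eta\le|\nabla Q|\le\sqrt{\lambda_1}/\mu(x')$, as required.

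As in \cite{SV}, we conclude by a theorem of De Silva \cite[Theorem 1.1]{DS}, which is used only at this point. It states that for each $\gamma\in(0,1)$ there are $\bar\eps,\alpha>0$ with the following property. Let $w$ be a viscosity solution in $B_1$ of $\Delta w=0$ in $\{w>0\}$, $|\nabla w|=g$ on $\de\{w>0\}$. If $0\in\de\{w>0\}$, $g(0)=1$, $[g]_{C^{0,\gamma}}\le\bar\eps$ and $(t-\bar\eps)^+\le w\le(t+\bar\eps)^+$, then $\de\{w>0\}$ is a $C^{1,\alpha}$ graph in $B_{1/2}$. By Lemma \ref{l:decay} and \eqref{e:flat}, this applies to $v_{x_0,r}/\mu(x_0)$ for small $r$, with $\gamma=\beta/2$.\qed

\end{document}
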